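# A short proof of the Liouville theorem for $u_t-\Delta u=u^p+M|\nabla u|^{2p/(p+1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang and Zhang proved that this equation has no nontrivial nonnegative solution on $\mathbb R^N\times\mathbb R$ when $1<p<N(N+2)/(N-1)^2$ and $M>0$ is small. We give a short proof that works for all Sobolev-subcritical $p$ and both signs of $M$. It uses only the maximum principle and interior estimates for the linear heat equation. No elliptic or parabolic Liouville theorem is assumed, so the case $M=0$ is also a short proof of Quittner's optimal Liouville theorem. We then recover the other theorems of Liang and Zhang by short arguments.

## 1. Introduction

We consider nonnegative $C^{2,1}$ solutions of

$$u_t-\Delta u=u^p+M|\nabla u|^q \tag{1}$$

in space dimension $N\ge1$. Put $p_B=N(N+2)/(N-1)^2$ and $p_S=(N+2)/(N-2)_+$, with the value $\infty$ when the denominator vanishes. Then $p_B\le p_S$, strictly if $N\ge2$.

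The main Liouville theorem of Liang and Zhang [LZ, Theorem 1.8] is the case $p<p_B$, $M>0$ of the following statement.

**Theorem 1.** *Let $1<p<p_S$ and $q=2p/(p+1)$. There is $\varepsilon=\varepsilon(N,p)>0$ such that, for $|M|\le\varepsilon$, the only nonnegative solution of (1) on $\mathbb R^N\times\mathbb R$ is $u\equiv0$.*

No boundedness, growth or monotonicity is assumed. The statement fails for $p\ge p_S$, because positive stationary solutions then exist for $M=0$.

### Previous proofs

The stationary case with $M=0$ is the theorem of Gidas and Spruck [GS]. For the parabolic problem, we know of three methods that cover the range $p<p_B$.

* **The integral Bernstein method.** Bidaut-Véron [BV] treated $M=0$, Liang and Zhang [LZ] small $M>0$, and Li [Li] small $M$ of either sign, all for $p<p_B$. The last two proofs quote an integral inequality of Gidas–Spruck type, regularize the solution, and absorb a long list of error terms.
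* **Similarity variables.** Quittner [Q] treated $M=0$ and $p<p_S$. His proof assumes [GS] and improves energy bounds by a multi-step bootstrap, with a selection of good times and covering arguments.
* **Localized Pohozaev identities.** Guo, Wang and Yuan [GWY] reproved Quittner's theorem for $N\ge3$ and extended it to Hénon weights. They use resolvent potentials, a local pressure estimate and an iteration.

Theorem 1 could be deduced from Quittner's theorem by a standard compactness argument (compare [PQS, S]), but all the difficulty would then lie in the citation. Our contribution is a short proof from first principles.

### What is new

The new step is the pointwise inequality (7), which bounds the energy density $u^{p+1}+|\nabla u|^2$ by a truncated Riesz potential of $u_t^2$. Let $E$ and $D$ be weighted integrals of these two quantities. Integrating (7) gives

$$E\le C_\rho+C\rho^2D\qquad(0<\rho\le1),$$

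while the usual energy identity gives $D\le2E$. Taking $\rho$ small gives a universal bound for $D$, and scaling then forces $u_t\equiv0$.

This single absorption replaces both the integral Bernstein computation and Quittner's bootstrap. The whole proof of Theorem 1 contains one integration by parts, and the gradient term enters no integral estimate. The constant $\varepsilon$ is obtained by compactness, so it is not explicit.

The other ingredients are known ideas, which we prove in full.

* Lemma 2 is the Gidas–Spruck theorem. Our proof combines the $P$-function approach (see [CFP]) with the maximum principle. Earlier maximum principle proofs are due to Lu [Lu] and Wu [W].
* Lemma 3 is a form of the doubling and rescaling argument of Poláčik, Quittner and Souplet [PQS].
* The idea that a small integral of $u_t^2$ gives a pointwise bound, by blowing up to a steady state, comes from Giga and Kohn [GK] and Quittner [Q, Lemma 6].

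Theorem 1 is proved in Section 3. Sections 4 and 5 are not needed for it. They recover all the remaining theorems of [LZ].

## 2. Notation

For $z=(x,t)$ let $\|z\|=|x|+|t|^{1/2}$, which satisfies the triangle inequality. Write $Q_r(z)=\{z':\|z'-z\|\le r\}$ and $Q_r=Q_r(0)$. Then $|Q_r|=|Q_1|\,r^{N+2}$. Set

$$n=\frac{2(p+1)}{p-1}>2,\qquad \sigma=\frac{2p}{p-1},\qquad m_u=\big(u^{p+1}+|\nabla u|^2\big)^{1/n}.$$

The hypothesis $p<p_S$, assumed in Sections 3 and 4, says exactly that $n>N$. Note that

$$u^p\le m_u^\sigma,\qquad |\nabla u|^{2p/(p+1)}\le m_u^\sigma. \tag{2}$$

For $\lambda>0$ define the rescaled function

$$u^{z,\lambda}(y,s)=\lambda^{2/(p-1)}u(x+\lambda y,\ t+\lambda^2s).$$

This rescaling multiplies $m_u$ by $\lambda$ and multiplies $u_t-\Delta u-u^p$ by $\lambda^\sigma$. Also,

$$\int_{Q_r}(\partial_su^{z,\lambda})^2=\lambda^{n-N}\int_{Q_{\lambda r}(z)}u_t^2. \tag{3}$$

We use two standard facts about the linear equation $u_t-\Delta u=g$; see [Lie, Chapters IV and VII].

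**(R1)** Bounds for $u$ and $g$ on $Q_1(z)$ give bounds for Hölder norms of $u$ and $\nabla u$ on $Q_{1/2}(z)$.

**(R2)** If $g$ is locally Hölder continuous, every continuous distributional solution is $C^{2,1}$. Moreover, $|u_t(z)|$ is bounded in terms of $\sup|u|$ and the Hölder norm of $g$ on $Q_1(z)$.

## 3. Proof of Theorem 1

### Steady states

**Lemma 2.** *If $u\ge0$ is a $C^2$ solution of $-\Delta u=u^p$ on $\mathbb R^N$, then $u\equiv0$.*

*Proof.* Otherwise $u>0$ by the strong maximum principle, and $u$ is smooth. Put $h=u^{-(p-1)/2}=u^{-2/(n-2)}$ and $P=\Delta h$. The equation becomes

$$hP=\frac n2|\nabla h|^2+\frac{p-1}{2}.$$

In particular, $P>0$ and $|\nabla h|\le\sqrt{hP}$. Take the Laplacian of this identity and use $|\nabla^2h|^2\ge P^2/N$:

$$h\Delta P-(n-2)\nabla h\cdot\nabla P=n|\nabla^2h|^2-P^2\ge\Big(\frac nN-1\Big)P^2. \tag{4}$$

Let $\eta=1-|x|^2/R^2$, and consider a maximum point of $\eta^2P$ in $\overline B_R$. At this point $\eta>0$, $\nabla\log P=-2\nabla\log\eta$ and $\Delta\log P\le-2\Delta\log\eta$. Hence

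$$|\nabla P|\le \frac{CP}{R\eta},\qquad \Delta P\le \frac{CP}{(R\eta)^2}.$$

By (4) and $n>N$, the number $X=R\eta\sqrt{P/h}$ satisfies $X^2\le C(1+X)$, so $X\le C$. Since $\eta^2P=X^2h/R^2$ at the maximum point,

$$P(0)\le CR^{-2}\max_{\overline B_R}h. \tag{5}$$

Choose $\gamma$ with $(N-2)_+<\gamma<n-2$. The function $|x|^{-\gamma}$ is subharmonic for $|x|>1$ and tends to $0$ at infinity, while $u$ is positive and superharmonic. By comparison, $u\ge c|x|^{-\gamma}$ for $|x|\ge1$, with $c>0$. Thus

$$\max_{\overline B_R}h=O\big(R^{2\gamma/(n-2)}\big)=o(R^2).$$

Letting $R\to\infty$ in (5) contradicts $P(0)>0$. ∎

### Compactness

For an integer $k\ge1$, let $\mathcal A_k$ be the set of nonnegative functions $u$, of class $C^{2,1}$ near $Q_{2k}$, such that

$$m_u(0)=1,\qquad |u_t-\Delta u-u^p|\le\frac1k(1+m_u)^\sigma\quad\text{in }Q_{2k}.$$

Our aim is to show that some $\mathcal A_k$ is empty.

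**Lemma 3.** *Suppose $u_k\in\mathcal A_k$ for every $k$. Then there is a solution $v\ge0$ of*

$$v_t-\Delta v=v^p\quad\text{on }\mathbb R^N\times\mathbb R \tag{6}$$

*with $m_v(0)=1$ and $m_v\le2$. If in addition $\int_{Q_{2k}}(\partial_tu_k)^2\to0$, then $v_t\equiv0$.*

*Proof.* Let $z_k$ maximize $(2k-\|z\|)\,m_{u_k}(z)$ over $Q_{2k}$. Put $d_k=2k-\|z_k\|$ and $\lambda_k=1/m_{u_k}(z_k)$. Comparison with $z=0$ gives $d_k/\lambda_k\ge2k$. Hence $\lambda_k\le1$ and $k\lambda_k\le d_k/2$.

For $z\in Q_{k\lambda_k}(z_k)$ we therefore have $2k-\|z\|\ge d_k/2$. So $z\in Q_{2k}$, and $m_{u_k}(z)\le2/\lambda_k$ by maximality. Thus $v_k=u_k^{z_k,\lambda_k}$ satisfies $m_{v_k}(0)=1$ and, in $Q_k$,

$$m_{v_k}\le2,\qquad |\partial_tv_k-\Delta v_k-v_k^p|\le\frac1k(\lambda_k+m_{v_k})^\sigma\le\frac{3^\sigma}{k}.$$

By (R1) and the Arzelà–Ascoli theorem, a subsequence of $v_k$ converges locally uniformly, together with its spatial gradients. The limit $v$ satisfies $m_v(0)=1$ and $m_v\le2$. It solves (6) in distributions, hence classically by (R2).

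Finally, (3), $\lambda_k\le1$ and $n>N$ give

$$\int_{Q_k}(\partial_tv_k)^2\le\int_{Q_{2k}}(\partial_tu_k)^2,$$

which proves the last assertion. ∎

### The main step

**Lemma 4.** *If $v\ge0$ solves (6) and $m_v$ is bounded, then $v\equiv0$.*

*Proof.* Write $m=m_v$. By (R1) and (R2), $v_t$ is bounded. Applying (R2) to $(\partial_t-\Delta)\nabla v=pv^{p-1}\nabla v$ shows that $\nabla v_t$ is continuous. Put

$$\phi=e^{-|x|-|t|},\qquad E=\int\phi\,m^n,\qquad D=\int\phi\,v_t^2.$$

Both integrals are over $\mathbb R^{N+1}$, and both are finite. Below, $C$ depends only on $N$ and $p$. In particular, it does not depend on $\sup m$.

*Step 1: a pointwise bound.* There is an integer $K=K(N,p)$ such that

$$\int_{Q_{2K}}u_t^2\ge\frac1K\qquad\text{for all }u\in\mathcal A_K.$$

Otherwise Lemma 3 would produce a nonzero steady state, contrary to Lemma 2.

Fix $\rho\in(0,1]$ and a point $z$ with $m(z)>2K/\rho$. Then $v^{z,1/m(z)}\in\mathcal A_K$, so (3) gives

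$$m(z)^n\le K\int_{Q_{2K/m(z)}}m(z)^N\,v_t^2(z+\zeta)\,d\zeta.$$

The domain of integration lies in $Q_\rho$, and on it $m(z)\le2K/\|\zeta\|$. Including also the points where $m(z)\le2K/\rho$, we obtain, for every $z$,

$$\boxed{\ m(z)^n\le C\rho^{-n}+C\int_{Q_\rho}\frac{v_t^2(z+\zeta)}{\|\zeta\|^N}\,d\zeta.\ } \tag{7}$$

We have $\int_{Q_\rho}\|\zeta\|^{-N}d\zeta=C\rho^2$, and $\phi(z)\le e\,\phi(z+\zeta)$ for $\zeta\in Q_1$. Multiplying (7) by $\phi(z)$ and integrating therefore gives

$$E\le C\rho^{-n}+C\rho^2D. \tag{8}$$

*Step 2: the energy identity.* Equation (6) gives

$$v_t^2=\operatorname{div}(v_t\nabla v)-\partial_t\Big(\frac{|\nabla v|^2}{2}-\frac{v^{p+1}}{p+1}\Big).$$

Multiply by $\phi$ and integrate by parts. This is legitimate because $v$, $\nabla v$ and $v_t$ are bounded, while $\phi$ is Lipschitz and decays exponentially. Since $|\nabla\phi|=|\phi_t|=\phi$ almost everywhere,

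$$D\le\int\phi\,|v_t||\nabla v|+\frac E2\le\frac D2+E.$$

Hence $D\le2E$.

*Step 3: absorption and scaling.* Combining this with (8) and fixing $\rho=\rho(N,p)$ small gives $D\le C$.

This bound holds for every solution of (6) with bounded $m$, so it holds for each $v^{0,R}$. Since $\phi\ge1/e$ on $Q_1$, identity (3) yields

$$\int_{Q_R}v_t^2\le CR^{N-n}\qquad\text{for all }R>0.$$

Letting $R\to\infty$ gives $v_t\equiv0$, and then $v\equiv0$ by Lemma 2. ∎

### Conclusion

By Lemmas 3 and 4, $\mathcal A_k$ is empty for some $k=k(N,p)$. Put $\varepsilon=1/k$.

Let $|M|\le\varepsilon$, and let $u\ge0$ solve (1) on $\mathbb R^N\times\mathbb R$. By (2),

$$|u_t-\Delta u-u^p|\le\varepsilon m_u^\sigma.$$

If $m_u(z)>0$ at some point $z$, then $u^{z,1/m_u(z)}\in\mathcal A_k$, which is impossible. Hence $u\equiv0$, and Theorem 1 is proved. ∎

## 4. Universal estimates

Keep $k$ and $\varepsilon=1/k$ as above. The last argument is local, and gives the following.

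**Corollary 5.** *Let $a\ge0$. Suppose $u\ge0$ is $C^{2,1}$ near $Q_r(z)$ and*

$$|u_t-\Delta u-u^p|\le\varepsilon(a+m_u)^\sigma\quad\text{in }Q_r(z).$$

*Then $m_u(z)\le\max\{a,\,2k/r\}$.*

*Proof.* Otherwise $u^{z,1/m_u(z)}\in\mathcal A_k$. ∎

If this differential inequality holds on $\Omega\times(0,T)$, take $r=\frac12\min\{\operatorname{dist}(x,\partial\Omega),\sqrt t,\sqrt{T-t}\}$. Then

$$u+|\nabla u|^{\frac2{p+1}}\le C(N,p)\Big(a^{\frac2{p-1}}+t^{-\frac1{p-1}}+(T-t)^{-\frac1{p-1}}+\operatorname{dist}(x,\partial\Omega)^{-\frac2{p-1}}\Big). \tag{9}$$

For solutions of (1) with $q=2p/(p+1)$ and $|M|\le\varepsilon$, we may take $a=0$. This is [LZ, Theorem 1.9], now for all $p<p_S$.

Next replace $u^p$ in (1) by $f(u)$, where $f$ is continuous on $[0,\infty)$ and $s^{-p}f(s)\to l\in(0,\infty)$ as $s\to\infty$. Multiplying $u$ by $l^{1/(p-1)}$ reduces to the case $l=1$ and replaces $M$ by $Ml^{-1/(p+1)}$. For $l=1$, choose $a$ so that

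$$|f(s)-s^p|\le\tfrac\varepsilon2s^p+\varepsilon a^\sigma\qquad(s\ge0).$$

By (2), Corollary 5 applies whenever $|M|\le\varepsilon/2$. So (9) gives [LZ, Theorem 1.10] for all $p<p_S$, with threshold $\frac\varepsilon2\,l^{1/(p+1)}$.

## 5. Solutions with $u_t$ bounded above

The remaining theorems of [LZ] assume an upper bound for $u_t$. They are proved there case by case, using a nonlinear change of unknown when $q\le2p/(p+1)$. They can all be obtained from one application of the classical Bernstein method to $|\nabla u|^2$ itself, in the spirit of the elliptic estimates in [BGV].

In this section $p,q>1$ and $M>0$ are arbitrary, and $\kappa=2p-(p+1)q$.

**Theorem 6.** *Let $u\ge0$ solve (1) near $Z_r=\overline B_r(x)\times[t-r^2,t]$, with $u_t\le\tau$ for some $\tau\ge0$. Then*

$$|\nabla u(x,t)|\le\max\big\{H,\ C(N,q)(Mr)^{-1/(q-1)}\big\}$$

*in each of the following cases.*

*(a) $u^p\ge4\tau$, and $u^\kappa\le(4Np)^{-q}M^2$ wherever $u>0$. Here $H=0$.*

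*(b) $\kappa<0$. Here $H=(4\tau/M)^{1/q}+\big((4Np)^pM^{-p-1}\big)^{1/|\kappa|}$.*

*Proof.* Put $w=|\nabla u|^2$ and $S=u^p+Mw^{q/2}$. On the set $\{w>H^2\}$ we have $\nabla u\ne0$, hence $u>0$, and $u$ is smooth by Schauder theory. On this set,

$$S\ge4\tau,\qquad 4Np\,u^{p-1}w\le S^2. \tag{10}$$

The first inequality is immediate. The second follows, in cases (a) and (b) respectively, from

$$u^{p-1}w=u^{\kappa/q}(u^p)^{2-2/q}\,w\le\big(u^\kappa M^{-2}\big)^{1/q}S^2,$$

$$u^{p-1}w\le S^{1-1/p}\,w\le\big(|\nabla u|^\kappa M^{-p-1}\big)^{1/p}S^2.$$

By (10), $-\Delta u=S-u_t\ge\frac34S$, so $2|\nabla^2u|^2\ge S^2/N$. Differentiating (1) therefore gives, on $\{w>H^2\}$,

$$w_t-\Delta w-qMw^{\frac q2-1}\nabla u\cdot\nabla w=2pu^{p-1}w-2|\nabla^2u|^2\le-\frac{M^2}{2N}w^q. \tag{11}$$

Let $\eta(y,s)=1-(|y-x|^2+t-s)/r^2$. Consider a maximum point of $\eta^{2/(q-1)}w$ on the compact set $\{\eta\ge0,\ s\le t\}\subset Z_r$. If the maximum is at most $H^2$, we are done. Otherwise, at this point $w>H^2$, $\eta>0$, and

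$$|\nabla w|\le\frac{Cw}{r\eta},\qquad \Delta w-w_t\le\frac{Cw}{(r\eta)^2}.$$

By (11), $X=Mr\eta\,w^{(q-1)/2}$ satisfies $X^2\le C(1+X)$. Hence $X\le C$, and $w(x,t)\le(X/(Mr))^{2/(q-1)}$ gives the claim. ∎

In [LZ] the solution is defined on $B_R(x_0)\times(0,T)$ and estimated on $B_{R/2}(x_0)\times(0,T)$. Accordingly, take $r=\frac12\min\{R,\sqrt t\}$.

**The supercritical estimates, [LZ, Theorem 1.5].** Parts (i) and (ii) are cases (b) and (a), respectively, with $\kappa<0$.

**The ancient Liouville theorems, [LZ, Theorems 1.2, 1.4 and 1.7].** For $\tau=0$, hypothesis (a) reads:

* $u\le(4Np)^{-q/\kappa}M^{2/\kappa}$, if $\kappa>0$;
* $M\ge(4Np)^{p/(p+1)}$, if $\kappa=0$;
* $u\ge(4Np)^{-q/\kappa}M^{2/\kappa}$ for positive solutions, if $\kappa<0$.

The first and third are the hypotheses of [LZ], with an explicit value for their constant $c_{N,p,q}$. The second is weaker than their hypothesis

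$$M\ge\big(6N(p+1)\big)^{\frac p{p+1}}\Big(\frac{p+1}{p-1}\Big)^{1/2}.$$

For a solution on $\mathbb R^N\times(-\infty,0)$, letting $r\to\infty$ gives $\nabla u\equiv0$. Then $0\le u^p=u_t\le0$, so $u\equiv0$. In particular, the growth assumption in [LZ, Theorem 1.4] is unnecessary.

**The subcritical and critical estimates, [LZ, Theorems 1.1 and 1.3].** Here $\kappa\ge0$, so $q<2$, and (a) holds with $\tau=0$. Both theorems follow once we show that $u\le b$ with $b\ge1$ implies

$$|\nabla u(x,t)|\le Cb\,\big(R^{-1/(q-1)}+t^{-1/q}\big),\qquad C=C(N,M,p,q). \tag{12}$$

When $\kappa>0$, hypothesis (a) supplies such a $b=b(N,M,p,q)$.

If $r=R/2$ or $t\ge1$, then (12) follows directly from Theorem 6, because $2(q-1)<q$. So suppose $r=\sqrt t/2<1/2$. Applying Theorem 6 with radius $r/2$ at each point of $Z_{r/2}$ gives $|\nabla u|\le Cr^{-1/(q-1)}$ there.

We also have $u^{p-1}\le Cr^{-2}$ on $Z_{r/2}$. For $\kappa>0$ this holds because $u\le C$. For $\kappa=0$ we have $1/(q-1)=(p+1)/(p-1)$. Testing $-\Delta u\ge u^p$ with a cutoff function on $B_{r/2}(x)$ gives, at each time,

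$$\inf_{B_{r/2}(x)}u^p\le Cr^{-1}\sup_{B_{r/2}(x)}|\nabla u|\le Cr^{-2p/(p-1)}.$$

The gradient bound limits the oscillation of $u$ on that ball to $Cr^{-2/(p-1)}$, which proves the claim.

Thus, on $Z_{r/2}$, the function $u$ solves the linear equation $u_t-\Delta u=W\cdot\nabla u+Vu$, where

$$|W|=M|\nabla u|^{q-1}\le C/r,\qquad V=u^{p-1}\le C/r^2.$$

The scaled interior gradient estimate for such linear equations [Lie, Chapter VII] gives $|\nabla u(x,t)|\le Cr^{-1}\sup_{Z_{r/2}}u$. Since $t<1$ and $q<2$, this is at most $Cb\,t^{-1/2}\le Cb\,t^{-1/q}$. This proves (12).
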